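\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textbf{\textsc{Kernel Estimation of Spot Volatility under Arbitrary Leverage: Sharp Error Expansions and Exact Minimax Risk}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Figueroa-L\'opez and Li obtained the leading terms of the mean squared error of kernel estimators of spot variance. They assumed a local scaling condition of order $\gamma$ on the covariance of the variance process, and independence between the volatility and the Brownian motion driving the price. We determine what happens when independence is dropped. Their expansion remains valid for the usual diffusion, long-memory and rough models with leverage. In general a third term appears, for which we give the sharp bound. For each $\gamma\in(0,2)$, a single log-normal model attains this bound for every kernel at almost every time. We then find the exact asymptotic minimax risk over all estimators and show that it equals the infimum over kernel estimators. Under the usual forms of leverage, the optimal kernel has Fourier transform $(1+|\xi|^{\gamma+1})^{-1}$. Under arbitrary leverage the minimax constant is strictly larger and is given by a variational formula. For Brownian-type volatility it is exactly twice as large, and the exponential kernel still attains it.
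\end{abstract}

\section{Introduction}

Consider a log price $dX_t=\mu_tdt+\sigma_tdB_t$ observed on a grid of mesh $\Delta$. The standard estimator of the spot variance $V_\tau=\sigma_\tau^2$ averages the squared returns near $\tau$, with weights given by a kernel $K$ and a bandwidth $h$. Its error has two sources: the sampling noise in the squared returns, and the movement of $V$ within the averaging window. To choose $K$ and $h$ one must know the size of both errors and how they are correlated.

Foster and Nelson \cite{FN} studied this question for rolling estimators in discrete time. Their limiting variance allows for contemporaneous correlation between the two sources. Fan and Wang \cite{FW} and Kristensen \cite{Kr} proved asymptotic normality for undersmoothed kernel estimators. Figueroa-L\'opez and Li \cite[Theorem 3.1]{FL} assumed only that the increments of $V$ near $\tau$ have an asymptotically homogeneous covariance $L(\tau)C_\gamma$. For $(\mu,\sigma)$ independent of $B$, they proved that
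\begin{equation}\label{eq:FL}
\mathrm{MSE}=2\frac{\Delta}{h}\E[\sigma_\tau^4]\int K^2+h^\gamma L(\tau)\iint K(x)K(y)C_\gamma(x,y)\,dx\,dy+o\Big(\frac\Delta h+h^\gamma\Big).
\end{equation}
They deduced that the exponential kernel is optimal for $\gamma=1$, and computed optimal kernels numerically for $1<\gamma<2$. Leverage was left for future work.

Later results allow leverage by specifying the dynamics of $V$. When $V$ is an It\^o semimartingale, Figueroa-L\'opez and Wu \cite{FWu} proved a central limit theorem with jumps and microstructure noise, and again found the exponential kernel to be the best kernel. Boniece, Figueroa-L\'opez and Zhou \cite{BFZ} treated more active jumps. For rough volatility, local averages with the rate-optimal window are used by Chong et al.\ \cite{CH}. To our knowledge, three questions have remained open in the generality of \cite{FL}. Does \eqref{eq:FL} need independence? What is the optimal kernel when $\gamma\ne1$? Can another type of estimator do better over this class of models? We answer them as follows.

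\begin{enumerate}
\item The scaling condition, imposed at all times, forces $\gamma\le2$ and forces $C_\gamma$ to be the covariance of a fractional Brownian motion (fBM), up to a constant (Proposition \ref{prop:rigid}).
\item For $\gamma=2$, \eqref{eq:FL} holds under arbitrary leverage. For $\gamma<2$ it holds under a linearity condition satisfied by the usual leverage models. Without that condition there is a cross term, governed by a correlation that is asymptotically at most an explicit number $\rho_\gamma(K)>0$ (Theorem \ref{thm:mse}).
\item This bound is attained. In one fixed model, where $\log V$ is a fBM, \eqref{eq:FL} fails at the optimal bandwidth order for every kernel and almost every $\tau$ (Theorem \ref{thm:sharp}).
\item For all $\gamma\in(0,2)$, the leading terms of \eqref{eq:FL} are minimized by the kernel with Fourier transform $(1+|\xi|^{\gamma+1})^{-1}$ (Theorem \ref{thm:kernel}).
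\item We find the exact minimax constant over all estimators, under both linear and arbitrary leverage. In both cases nothing is lost by using only kernel estimators (Theorem \ref{thm:minimax}).
\end{enumerate}

Several ingredients come from elsewhere. Item 1 is a second-moment analogue of Falconer's theorem on tangent fields \cite{Fa}. The kernel in item 4 is the Wiener smoother for a fractional signal in independent white noise; see \cite{BU}, and \cite{CKM} for the associated small-noise error. The possible dependence structures between $B$ and $V$ are causal couplings in the sense of \cite{BBLZ}; see \cite{GW} for related Gaussian transport problems. Our lower bound uses the band extension theorem of Dym and Gohberg \cite{DG}, a limiting argument in the style of H\'ajek \cite{Ha}, and the Chapman--Robbins inequality \cite{CR}.

We do not treat jumps, microstructure noise or data-driven bandwidths. Under arbitrary leverage and for $\gamma\neq1$, we characterize the minimax constant variationally; we do not evaluate it in closed form or show that a single kernel attains it.

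Section 2 sets out the framework. Section 3 gives the expansion of the MSE, and Section 4 treats kernel selection. Section 5 states the minimax theorem, and Section 6 constructs the least favorable model. The more technical proofs are in the Appendix.

\section{Kernel Estimators and Assumptions}

\subsection{Framework and Estimators}

Let $B$ be a Brownian motion with respect to a complete filtration $\mathbb F=(\mathscr F_t)$, and let
\[
dX_t=\mu_t\,dt+\sigma_t\,dB_t,\qquad V_t=\sigma_t^2,\qquad 0\le t\le1,
\]
with $\mu$ and $\sigma\ge0$ progressively measurable. We observe $X$ at $t_i=i\Delta$, where $\Delta=1/n$, and call $I_i=(t_{i-1},t_i]$ a cell. We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and inner product of $L^2=L^2(\R)$, and $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$. The symbol $o_{L^2}$ refers to $\|\cdot\|_2$. We set $\hat f(\xi)=\int e^{-i\xi x}f(x)dx$ and $H=\gamma/2$.

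Our class of kernels is
\[
\mathcal K=\Big\{K\in L^2:\ \int K=1,\ \int(1+|x|^{H})|K(x)|\,dx<\infty\Big\}.
\]
With $K_h=K(\cdot/h)/h$, the estimator at $\tau\in(0,1)$ is
\begin{equation}\label{eq:est}
\hat\sigma^2_\tau=\sum_{i=1}^n w_i(\Delta_iX)^2,\qquad w_i=\frac1\Delta\int_{I_i}K_h(t-\tau)\,dt .
\end{equation}
Limits are taken with $h=h_n\to0$ and $\Delta/h\to0$.

\begin{remark}
The weights in \cite{FL} are $K_h(t_{i-1}-\tau)$. If $K$ has bounded variation, the absolute differences between the two sets of weights sum to $O(1/h)$. Under Assumption \ref{as:mom} below, the estimators then differ by $O(\Delta/h)$ in $L^2(\mathbb P)$, which is negligible in all our results. Every kernel admitted in \cite{FL} belongs to $\mathcal K$ and has bounded variation.
\end{remark}

\subsection{Assumptions on the Volatility Process}

The following two conditions are those of \cite{FL}.

\begin{assumption}\label{as:mom}
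$\sup_{t\le1}\E[\mu_t^4+\sigma_t^4]<\infty$.
\end{assumption}

\begin{assumption}\label{as:cov}
There are $\gamma>0$, $L(\tau)>0$ and $C_\gamma\not\equiv0$, with $C_\gamma(hr,hs)=h^\gamma C_\gamma(r,s)$ for $h>0$, such that
\[
\E[(V_{\tau+r}-V_\tau)(V_{\tau+s}-V_\tau)]=L(\tau)C_\gamma(r,s)+o\big((r^2+s^2)^{\gamma/2}\big),\qquad r,s\to0 .
\]
\end{assumption}

We put $A=\E V_\tau^2$ and suppose that $A>0$. The function $C_\gamma$ is less free than it appears.

\begin{proposition}\label{prop:rigid}
If Assumption \ref{as:cov} holds at every $\tau\in(0,1)$ with the same $C_\gamma$, then $\gamma\le2$ and, up to a positive factor,
\begin{equation}\label{eq:fbm}
C_\gamma(r,s)=\tfrac12\big(|r|^\gamma+|s|^\gamma-|r-s|^\gamma\big).
\end{equation}
\end{proposition}

We call \eqref{eq:fbm} with $\gamma\in(0,2)$ the \emph{fractional case}. The remaining case is $C_2(r,s)=rs$. Define
\[
Y^h_x=h^{-H}(V_{\tau+hx}-V_\tau)1_{\{\tau+hx\in[0,1]\}},\qquad \tau_h=\tau-\sqrt h .
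\]
The next condition is imposed only where we say so.

\begin{assumption}[Linear leverage]\label{as:lin}
For small $h$ there is a $\sigma$-field $\mathscr G_h$, independent of $(B_t-B_{\tau_h})_{t\ge\tau_h}$, such that $V_{\tau_h}$ is $\mathscr G_h$-measurable and, for each $x$,
\[
Y_x^h=F^{h,x}+\int_{\tau_h}^1\phi^{h,x}_t\,dB_t+o_{L^2}(1),
\]
where the variable $F^{h,x}$ and the process $\phi^{h,x}$ are square integrable and $\mathscr G_h$-measurable.
\end{assumption}

If $V$ is independent of $B$, this holds with $\mathscr G_h=\sigma(V)$ and $\phi^{h,x}=0$.

\subsection{Preliminary Results}

Let $S_{c,h}f=h^{-1/2}f((\cdot-c)/h)$, a unitary operator on $L^2$, and write $S=S_{\tau,h}$. In the fractional case put $\alpha=H+\frac12$. We use the Mandelbrot--Van Ness functions \cite{MVN} and the fractional derivative,
\[
\varphi_x(u)=\frac{(x-u)_+^{\alpha-1}-(-u)_+^{\alpha-1}}{\Gamma(\alpha)},\qquad \widehat{\D f}(\xi)=(i\xi)^\alpha\hat f(\xi),
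\]
where $u_+^0=1_{\{u>0\}}$. It is classical that $\hat\varphi_x(\xi)=(e^{-i\xi x}-1)(-i\xi)^{-\alpha}$ and that
\begin{equation}\label{eq:lambda}
L(\tau)C_\gamma(x,y)=\lambda\ip{\varphi_x}{\varphi_y},\qquad \lambda:=\Gamma(\gamma+1)\sin(\pi\gamma/2)L(\tau).
\end{equation}
Also $\varphi_{c+hx}-\varphi_c=h^HS_{c,h}\varphi_x$. For a signed measure $\nu$ with $\int(1+|x|^H)|\nu|(dx)<\infty$, set $\ell_\nu=\int\varphi_x\,\nu(dx)\in L^2$. Identifying a kernel with the measure $K(x)dx$, we have
\begin{equation}\label{eq:ell}
\hat\ell_K(\xi)=(\hat K(\xi)-1)(-i\xi)^{-\alpha},\qquad L(\tau)\iint K(x)K(y)C_\gamma(x,y)\,dx\,dy=\lambda\|\ell_K\|^2 .
\end{equation}

\begin{lemma}\label{lem:frac}
Let $f\in C_c^\infty$, $K\in\mathcal K$ and $t\in\R$.
\begin{enumerate}
\item[(i)] We have $\D f\in L^1\cap L^2$, $(\D f)'\in L^2$ and $\ip{\D f}{\varphi_x}=f(x)-f(0)$. Hence
\begin{equation}\label{eq:repr}
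\ip Kf-\ip{\ell_K}{\D f}=f(0).
\end{equation}
\item[(ii)] The closed span of $\{\varphi_x-\varphi_y:x,y<t\}$ is $L^2(-\infty,t)$.
\item[(iii)] If $\ell_K=0$ a.e.\ on $(t,\infty)$, then $K=0$ a.e.\ on $(t,\infty)$.
\end{enumerate}
\end{lemma}

\subsection{Common Volatility Processes}

\begin{proposition}\label{prop:ex}
Let $H\in(0,1)$ and let $\mathbf W$ be a multidimensional $\mathbb F$-Brownian motion with first coordinate $B$. Let
\[
G_t=G^0_t+\frac1{\Gamma(\alpha)}\int_0^t(t-u)^{\alpha-1}g_u\cdot d\mathbf W_u .
\]
Here $G^0$ is adapted with $\|G^0_t-G^0_\tau\|_2=o(|t-\tau|^H)$, and $g$ is progressive, bounded in $L^2(\mathbb P)$ and $L^2(\mathbb P)$-continuous at $\tau$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $V=G$. In this case put $\chi=g$.
\item[(ii)] $V=\Psi(G)$, where $g$ is deterministic, $(G,\mathbf W)$ is Gaussian, and $\Psi\in C^2$ with $\Psi''$ of at most exponential growth. In this case put $\chi=\Psi'(G)g$.
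\end{enumerate}
If $\E|\chi_\tau|^2>0$, then Assumptions \ref{as:cov} and \ref{as:lin} hold, with \eqref{eq:fbm} and $\lambda=\E|\chi_\tau|^2$.
\end{proposition}

This covers the Heston, rough Heston, rough Bergomi and exponential fractional Ornstein--Uhlenbeck models, with any correlation between price and volatility.

\section{Approximation of the MSE under Leverage}

\subsection{Decomposition of the Error}

Write $\epsilon_i=\Delta_iB/\sqrt\Delta$ and $U_i=(\int_{I_i}\sigma\,dB)^2-\int_{I_i}V\,dt$. The two sources of error are described by
\[
N_n(f)=\Delta^{-3/2}\sum_iU_i\int_{I_i}Sf,\qquad D_n(\nu)=\int Y_x^h\,\nu(dx).
\]
We also use $Z_n(\phi)=(2\Delta)^{-1/2}\sum_i(\epsilon_i^2-1)\int_{I_i}\phi$, which satisfies $\|Z_n(\phi)\|_p\le C_p\|\phi\|$ for all $p<\infty$.

\begin{lemma}\label{lem:dec}
Under Assumptions \ref{as:mom} and \ref{as:cov}, the following hold.
\begin{enumerate}
\item[(i)] For $f\in L^2$, $\|N_n(f)\|_2\le C\|f\|$ and $\|N_n(f)\|_2^2\to2A\|f\|^2$. If $f$ has compact support, then $N_n(f)=\sqrt2\,V_{\tau_h}Z_n(Sf)+o_{L^2}(1)$.
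\item[(ii)] If $\int(1+|x|^H)\,d|\nu|<\infty$, then $\|D_n(\nu)\|_2\le C\int|x|^Hd|\nu|$ and $\|D_n(\nu)\|_2^2\to L(\tau)\iint C_\gamma\,d\nu\,d\nu$.
\item[(iii)] For $K\in\mathcal K$,
\[
\hat\sigma_\tau^2-V_\tau=\sqrt{\Delta/h}\,N_n(K)+h^HD_n(K)+o_{L^2}\big(\sqrt{\Delta/h}+h^H\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi_n$ average a function over the rescaled cells $(I_i-\tau)/h$, $i\in\mathbb Z$. These operators are uniformly bounded on $L^2$ and on $L^1((1+|x|^H)dx)$. By density of $C_c$, they converge strongly to the identity on both spaces.

(i) The $U_i$ are martingale differences with $\|U_i\|_2\le C\Delta$. Hence $\|N_n(f)\|_2\le C\|\Pi_nf\|\le C\|f\|$. If $f$ has compact support, the relevant cells eventually lie in $[\tau_h,\tau+\sqrt h]$. Uniformly on this interval, $\|\sigma_t-\sigma_{\tau_h}\|_4^2\le\|V_t-V_{\tau_h}\|_2\to0$. By the Burkholder--Davis--Gundy and H\"older inequalities, the martingale differences $U_i-\Delta V_{\tau_h}(\epsilon_i^2-1)$ are therefore uniformly $o_{L^2}(\Delta)$. This gives the approximation. The limit of the norm follows by independence for compactly supported $f$, and by density for all $f$.

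(ii) The assumptions give $\|V_t-V_\tau\|_2\le C|t-\tau|^H$ on $[0,1]$, so $\|Y_x^h\|_2\le C|x|^H$. Since $\E[Y^h_xY^h_y]\to L(\tau)C_\gamma(x,y)$, dominated convergence applies.

(iii) The drift changes each $(\Delta_iX)^2$ by $O(\Delta^{3/2})$ in $L^2(\mathbb P)$, and $\sum|w_i|=O(1/\Delta)$. Its total contribution is thus $O(\sqrt\Delta)=o(\sqrt{\Delta/h})$. Next, $\sum w_iU_i=\sqrt{\Delta/h}\,N_n(K)$ and
\[
\sum_iw_i\int_{I_i}V\,dt-V_\tau=h^HD_n(\Pi_nK)-V_\tau\int_{\{\tau+hx\notin[0,1]\}}K(x)\,dx .
\]
The last integral is $o(h^H)$, and $D_n(\Pi_nK-K)=o_{L^2}(1)$ by (ii).
\end{proof}

\subsection{The Expansion and Its Sharpness}

Denote the two leading terms of \eqref{eq:FL} by
\[
\mathsf v_n=2A\|K\|^2\frac\Delta h,\qquad \mathsf b_n=h^\gamma L(\tau)\iint K(x)K(y)C_\gamma(x,y)\,dx\,dy .
\]
Let $\rho_n=\E[N_n(K)D_n(K)]/(\|N_n(K)\|_2\|D_n(K)\|_2)$, with $\rho_n=0$ if $\mathsf b_n$ or the denominator vanishes. In the fractional case define
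\begin{equation}\label{eq:rho}
\rho_\gamma(K)=\inf_w\frac{\big(\int wK^2\int\ell_K^2/w\big)^{1/2}}{\|K\|\,\|\ell_K\|},
\end{equation}
where $w$ ranges over the nonincreasing functions bounded away from $0$ and $\infty$.

We have $0<\rho_\gamma(K)\le1$ for every $K\in\mathcal K$. The upper bound follows from $w=1$. For the lower bound, choose $t$ such that $K$ is nonzero on both sides of $t$. Then $\int wK^2\int\ell_K^2/w\ge\int_{-\infty}^tK^2\int_t^\infty\ell_K^2$, which is positive by Lemma \ref{lem:frac}(iii).

\begin{theorem}\label{thm:mse}
Let Assumptions \ref{as:mom} and \ref{as:cov} hold, with no restriction on the dependence between $(\mu,\sigma)$ and $B$. For every $K\in\mathcal K$,
\begin{equation}\label{eq:mse}
\E[(\hat\sigma_\tau^2-\sigma_\tau^2)^2]=\mathsf v_n+\mathsf b_n+2\rho_n\sqrt{\mathsf v_n\mathsf b_n}+o(\Delta/h+h^\gamma).
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] If Assumption \ref{as:lin} holds, or if $C_\gamma(r,s)=rs$, then $\rho_n\to0$. Thus \eqref{eq:FL} holds.
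\item[(b)] In the fractional case, $\limsup_n|\rho_n|\le\rho_\gamma(K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Formula \eqref{eq:mse} follows from Lemma \ref{lem:dec}.

(a) By Lemma \ref{lem:dec}(i), it suffices to show that $\E[N_n(f)D_n(K)]\to0$ for compactly supported $f$. Suppose first that Assumption \ref{as:lin} holds. Given $\mathscr G_h$, the variable $V_{\tau_h}Z_n(Sf)$ belongs to the second Wiener chaos of $(B_t-B_{\tau_h})_{t\ge\tau_h}$. It is therefore orthogonal to constants and to Wiener integrals. Hence $\E[N_n(f)Y_x^h]\to0$ for each $x$, and we integrate against $K$ by dominated convergence.

Now let $C_\gamma(r,s)=rs$. For any $y$, Lemma \ref{lem:dec}(ii) gives
\[
D_n(K)=\Big(\int xK(x)dx\Big)(Y^h_{y+1}-Y^h_y)+o_{L^2}(1).
\]
Take $y+1$ strictly to the left of the support of $f$. By the martingale property, $N_n(f)$ is orthogonal to $Y^h_{y+1}-Y^h_y$ for large $n$.

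(b) Pass to a subsequence on which $|\rho_n|$ tends to its upper limit. Taking limits along a free ultrafilter on that subsequence, define
\[
b(f,\ell_\nu)=(2A\lambda)^{-1/2}\lim\E[N_n(f)D_n(\nu)] .
\]
By Lemma \ref{lem:dec} and \eqref{eq:lambda}, the right side is at most $\|f\|\|\ell_\nu\|$ in absolute value. So $b$ is a well-defined bilinear form. The $\ell_\nu$ are dense in $L^2$ by Lemma \ref{lem:frac}(ii), so $b(f,\ell)=\ip{\theta f}\ell$ for a contraction $\theta$ of $L^2$.

Suppose that $f=0$ on $(-\infty,t)$ and $x,y<t$. Adaptedness gives $\E[N_n(f)(Y^h_x-Y^h_y)]=0$ for large $n$. By Lemma \ref{lem:frac}(ii), $\theta f=0$ on $(-\infty,t)$. Applying this to $f=K1_{(t,\infty)}$ yields
\[
\int_{-\infty}^t(\theta K)^2\le\int_{-\infty}^tK^2\qquad\text{for all }t\le\infty .
\]
Each $w$ in \eqref{eq:rho} is a.e.\ a positive mixture of the functions $1_{(-\infty,t)}$, $t\le\infty$. Hence $\int w(\theta K)^2\le\int wK^2$. By Cauchy--Schwarz, $\ip{\theta K}{\ell_K}^2\le\int wK^2\int\ell_K^2/w$, which proves (b).
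\end{proof}

The cross term in \eqref{eq:mse} is negligible if $nh^{\gamma+1}$ tends to $0$ or to $\infty$. At the optimal order of the bandwidth it can be as large as (b) allows. The next theorem is proved in Section \ref{sec:model}.

\begin{theorem}\label{thm:sharp}
Let $\gamma\in(0,2)$, $v_0,\eta>0$ and $\tau_0\in(0,1)$. There is a model with $\mu=0$ and $V_t=v_0e^{\eta G_t}$, where $G$ is a fBM with covariance $\ip{\varphi_s}{\varphi_t}$, that satisfies Assumptions \ref{as:mom} and \ref{as:cov} at every $\tau$ and has the following property. For all $\tau$ in a set of full Lebesgue measure containing $\tau_0$, all $K\in\mathcal K$, and all bandwidths such that $nh_n^{\gamma+1}$ has a limit in $(0,\infty)$,
\[
\limsup_n\rho_n=\rho_\gamma(K),\qquad\liminf_n\rho_n=-\rho_\gamma(K).
\]
In particular, \eqref{eq:FL} fails in all these cases.
\end{theorem}

\begin{example}
Let $\gamma=1$ and $K(x)=\frac12e^{-|x|}$. Then $\ell_K(x)=\operatorname{sgn}(x)K(x)$, so $\rho_1(K)=1$. At the bandwidth minimizing $\mathsf v_n+\mathsf b_n$, the ratio of the true MSE to $\mathsf v_n+\mathsf b_n$ has lower limit $0$ and upper limit $2$ in this model. Yet $V$ has the law of a geometric Brownian motion. This is consistent with \cite{FWu}, which requires It\^o dynamics for $V$ in a filtration that also contains $B$.
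\end{example}

\section{Kernel Function Selection}

From now on we work in the fractional case. Put
\begin{equation}\label{eq:hs}
h_n^*=\Big(\frac{2A}{\lambda n}\Big)^{1/(\gamma+1)},\qquad
\mathsf s_n=\lambda(h_n^*)^\gamma=\Big(\frac{2A}n\Big)^{\gamma/(\gamma+1)}\lambda^{1/(\gamma+1)} .
\end{equation}
For $h=h_n^*$ we have $\mathsf v_n=\mathsf s_n\|K\|^2$ and $\mathsf b_n=\mathsf s_n\|\ell_K\|^2$. Any other bandwidth can be absorbed by rescaling $K$.

\subsection{The Optimal Kernel under Linear Leverage}

\begin{theorem}\label{thm:kernel}
For $\gamma\in(0,2)$, the minimum of $\mathsf v_n+\mathsf b_n$ over $K\in\mathcal K$ and $h>0$ is $R_\gamma\mathsf s_n$. It is attained by $(K^{(\gamma)},h_n^*)$, uniquely up to rescaling, where
\[
K^{(\gamma)}(x)=\frac1\pi\int_0^\infty\frac{\cos(\xi x)}{1+\xi^{\gamma+1}}\,d\xi,\qquad
R_\gamma=\frac1{(\gamma+1)\sin(\pi/(\gamma+1))}.
\]
The kernel $K^{(\gamma)}$ belongs to $\mathcal K$ and has bounded variation.
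\end{theorem}

\begin{proof}
Let $m(\xi)=(1+|\xi|^{\gamma+1})^{-1}$. By \eqref{eq:ell}, Plancherel's identity and completion of the square,
\[
\|K\|^2+\|\ell_K\|^2=\frac1{2\pi}\int m+\frac1{2\pi}\int(1+|\xi|^{-\gamma-1})|\hat K-m|^2 .
\]
The first term equals $R_\gamma$, and the second vanishes only for $K=K^{(\gamma)}$.

Since $m$ and its distributional second derivative are integrable, $|K^{(\gamma)}(x)|\le C/(1+x^2)$. As $H<1$ and $m(0)=1$, it follows that $K^{(\gamma)}\in\mathcal K$. Finally, split $\xi m(\xi)$ by a smooth dyadic partition of unity into pieces $u_j$ supported on $|\xi|\asymp2^j$, $j\in\mathbb Z$. The inverse transform of $u_j$ has $L^1$ norm at most $C\|u_j\|^{1/2}\|u_j'\|^{1/2}\le C\min(2^j,2^{-j\gamma})$. These bounds are summable, so $K^{(\gamma)}$ has an integrable derivative.
\end{proof}

For $\gamma=1$ we recover $\frac12e^{-|x|}$. For $\gamma<1$, $K^{(\gamma)}$ is the Linnik probability density. For $\gamma>1$ it takes negative values, because $1-m(\xi)=o(\xi^2)$ is impossible for the Fourier transform of a probability density.

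\subsection{Kernel Selection under Arbitrary Leverage}

By Theorems \ref{thm:mse} and \ref{thm:sharp}, the worst-case value of $\limsup\mathrm{MSE}/\mathsf s_n$ at $h=h_n^*$ is
\[
\mathcal W(K)=\|K\|^2+\|\ell_K\|^2+2\rho_\gamma(K)\|K\|\|\ell_K\| .
\]
To minimize it, define a norm on $L^2\times L^2$ by
\[
\|(f,g)\|_*^2=\sup_{t\in\R}\Big(\int_t^\infty f^2+\int_{-\infty}^tg^2\Big).
\]
It is equivalent to the Hilbert norm. Set
\begin{equation}\label{eq:Rstar}
R_\gamma^*=\sup\Big\{f(0)^2:\ f\in C_c^\infty,\ \int_t^\infty f^2+\int_{-\infty}^t(\D f)^2\le1\ \text{ for all }t\Big\}.
\end{equation}
Since $\alpha>\frac12$, the supremum is unchanged if $f$ ranges over the Sobolev space $\mathcal H^\alpha=\{f\in L^2:\D f\in L^2\}$, in which $C_c^\infty$ is dense.

\begin{proposition}\label{prop:dual}
We have
\begin{equation}\label{eq:dual}
\mathcal W(K)=\sup_{\|v\|_*\le1}\ip{(K,\ell_K)}v^2,\qquad \inf_{K\in\mathcal K}\mathcal W(K)=R_\gamma^* .
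\end{equation}
Furthermore,
\begin{equation}\label{eq:bounds}
R_\gamma<R_\gamma^*\le(\gamma+1)\gamma^{-\gamma/(\gamma+1)}R_\gamma\le2R_\gamma,
\end{equation}
and $R_1^*=\mathcal W(K^{(1)})=1=2R_1$.
\end{proposition}

\begin{proof}
\emph{Step 1. The dual norm.} Let $\mathcal P$ be the set of nondecreasing $p:\R\to[0,1]$. It is convex and weak$^*$ compact in $L^\infty$. Its elements are the mixtures of $1_{(t,\infty)}$, $t\in[-\infty,\infty]$, so $\|(f,g)\|_*^2=\max_{p\in\mathcal P}\int(pf^2+(1-p)g^2)$. By Sion's minimax theorem \cite{Si},
\[
\sup_{\|v\|_*\le1}\ip{(K,\ell_K)}v^2=\sup_v\big\{2\ip{(K,\ell_K)}v-\|v\|_*^2\big\}=\inf_{p\in\mathcal P}\int\Big(\frac{K^2}p+\frac{\ell_K^2}{1-p}\Big),
\]
with $0/0=0$. Replacing $p$ by $\varepsilon+(1-2\varepsilon)p$ shows that $p$ may be kept away from $0$ and $1$. With $w=(1-p)/p$, the last integral is $\|K\|^2+\|\ell_K\|^2+\int(wK^2+\ell_K^2/w)$. Minimizing first over constant multiples of $w$ gives $\mathcal W(K)$.

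\emph{Step 2. Minimization over $K$.} Let $R=\inf\mathcal W$. Step 1 and \eqref{eq:repr} give $R\ge R_\gamma^*$. Conversely, the affine set $\{(K,\ell_K):K\in\mathcal K\}$ is at distance $\sqrt R>0$ from the origin in the norm dual to $\|\cdot\|_*$. By the Hahn--Banach theorem there is $(f,g)$ with $\|(f,g)\|_*=1$ and
\[
\ip Kf-\ip{\ell_K}g\ge\sqrt R\qquad\text{for all }K\in\mathcal K .
\]
We may add to $K$ any real Schwartz function $\psi$ with $\hat\psi\in C_c^\infty(\R\setminus\{0\})$. Hence $\ip\psi f=\ip{\ell_\psi}g$ for all such $\psi$, which means that $\hat g=(i\xi)^\alpha\hat f$. Thus $f\in\mathcal H^\alpha$ and $g=\D f$. Identity \eqref{eq:repr} extends to $\mathcal H^\alpha$ and gives $f(0)\ge\sqrt R$. So $R_\gamma^*\ge R$.

\emph{Step 3. The bounds.} For $f=K^{(\gamma)}$ we have $\D f=-\ell_f$ and $f(0)=\|f\|^2+\|\D f\|^2=R_\gamma$. Treating $t\ge0$ and $t\le0$ separately, and using Lemma \ref{lem:frac}(iii),
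\[
\|(f,\D f)\|_*^2\le R_\gamma-\min\Big(\int_{-\infty}^0f^2,\int_0^\infty\ell_f^2\Big)<R_\gamma .
\]
Hence $R_\gamma^*>R_\gamma$. For the upper bound, take the constant $p=\gamma/(\gamma+1)$ in Step 1, and take $K=K^{(\gamma)}(\cdot/b)/b$ with $b=\gamma^{-1/(\gamma+1)}$. The integral then equals $p^{-p}(1-p)^{-(1-p)}R_\gamma$, which is the third member of \eqref{eq:bounds} and is at most $2R_\gamma$.

For $\gamma=1$ this gives $\mathcal W(K^{(1)})\le1$. On the other hand, $f(x)=e^{-|x|}$ satisfies $\int_t^\infty f^2+\int_{-\infty}^t(f')^2=1$ for every $t$, so $R_1^*\ge1$.
\end{proof}

\section{Optimality among All Estimators}

Fix $\gamma\in(0,2)$, $\tau\in(0,1)$ and $A,\lambda>0$. Let $\mathscr M$ be the class of all models satisfying Assumptions \ref{as:mom} and \ref{as:cov}, with \eqref{eq:fbm} and these constants. Let $\mathscr M_0\subset\mathscr M$ consist of the models that also satisfy Assumption \ref{as:lin}. For a class $\mathscr C$ define
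\[
\mathcal R(\mathscr C)=\inf_{(\hat V_n)}\ \sup_{\mathscr C}\ \limsup_{n\to\infty}\ \mathsf s_n^{-1}\E[(\hat V_n-V_\tau)^2],
\]
where $\hat V_n$ is any measurable function of $X_{t_0},\dots,X_{t_n}$.

\begin{theorem}\label{thm:minimax}
For every $\gamma\in(0,2)$, the following hold.
\begin{enumerate}
\item[(a)] $\mathcal R(\mathscr M_0)=R_\gamma$. The estimator \eqref{eq:est} with kernel $K^{(\gamma)}$ and bandwidth $h_n^*$ attains this value.
\item[(b)] $\mathcal R(\mathscr M)=R_\gamma^*$, and the infimum is unchanged if only kernel estimators are allowed. For $\gamma=1$, the exponential kernel with bandwidth $h_n^*$ attains it.
\item[(c)] In the model of Theorem \ref{thm:sharp}, for $\tau=\tau_0$ and for almost every $\tau$,
\[
\limsup_n\ \mathsf s_n^{-1}\,\E\big[\operatorname{Var}(V_\tau\mid X_{t_0},\dots,X_{t_n})\big]=R_\gamma^*,
\]
where $\mathsf s_n$ is computed from the values of $A$ and $\lambda$ at $\tau$.
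\end{enumerate}
\end{theorem}

By (c), the increase from $R_\gamma$ to $R_\gamma^*$ cannot be avoided even when the model is known. The proof is given at the end of the next section.

\section{A Least Favorable Model}\label{sec:model}

We let the sampling noise of realized variance on one block of observations drive the volatility on later blocks. This is done at a sparse sequence of frequencies, in a way that leaves the law of $V$ unchanged.

\subsection{Feedback Patterns}

A \emph{pattern} is a triple $\pi=(\delta,J,\Theta)$. Here $\delta>0$ is rational, $J$ is even, and $\Theta$ is a strictly lower triangular rational $J\times J$ matrix with operator norm $\|\Theta\|<1$ and zero column sums. There are countably many patterns.

Divide $O=[-J\delta/2,J\delta/2]$ into $J$ intervals of length $\delta$. Let $e_1,\dots,e_J$ be their $L^2$-normalized indicators, from left to right. Define $\theta e_i=\sum_j\Theta_{ji}e_j$, and let $\theta=0$ on the orthogonal complement of the $e_i$. For $v=(f,g)$ put
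\[
q=\frac1{1-\|\Theta\|^2},\qquad \Sigma_\theta=\begin{pmatrix}I&\theta^*\\ \theta&I\end{pmatrix},\qquad
\mathcal I_\pi(v)=\ip{\Sigma_\theta^{-1}v}v+q\int_{\R\setminus O}g^2 .
\]
By the Schur complement formula,
\begin{equation}\label{eq:schur}
\ip{\Sigma_\theta^{-1}v}v=\|f\|^2+\|(I-\theta\theta^*)^{-1/2}(g-\theta f)\|^2 .
\end{equation}

\begin{lemma}\label{lem:pattern}
For every $v\in L^2\times L^2$ and $\varepsilon>0$, there are patterns with $\delta$ arbitrarily small and $O$ arbitrarily large such that $\mathcal I_\pi(v)\le\|v\|_*^2+\varepsilon$.
\end{lemma}

\begin{proof}
We use the band extension theorem \cite{DG}; see also \cite{GJSW}. It states that a real symmetric matrix specified on the band $|i-j|\le J$ has a positive definite completion, provided that all its principal submatrices on $J+1$ consecutive indices are positive definite.

By homogeneity, it suffices to obtain $\mathcal I_\pi(v)<1$ when $\|v\|_*<c<1$. Let $f_i=\ip f{e_i}$ and $g_i=\ip g{e_i}$. Identify $v^0=(f_1,\dots,f_J,g_1,\dots,g_J)$ with the corresponding pair of step functions. For $\delta$ small and $J\delta$ large,
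\[
\sum_{i\ge j}f_i^2+\sum_{i\le j}g_i^2<c^2\quad(1\le j\le J),\qquad \sqrt c+\frac{\|v-v^0\|}{\sqrt{1-c}}<1 .
\]
The first inequalities show that the theorem applies to the band of the $2J\times2J$ matrix $I-c^{-2}v^0\otimes v^0$. Add $c^{-2}v^0\otimes v^0$ to a positive definite completion. The result is positive definite and agrees with $I$ on the band. It therefore defines an operator $\Sigma_{\theta_0}\ge c^{-2}v^0\otimes v^0$, with $\Theta_0$ strictly lower triangular and $\|\Theta_0\|<1$.

The operator $\Sigma_{c\theta_0}=c\Sigma_{\theta_0}+(1-c)I$ dominates both $c^{-1}v^0\otimes v^0$ and $(1-c)I$. Thus
\[
\|\Sigma_{c\theta_0}^{-1/2}v\|\le\sqrt c+\|v-v^0\|/\sqrt{1-c}<1 .
\]
This strict inequality survives a small perturbation of $c\Theta_0$ to a rational strictly lower triangular matrix. Finally, add $J'$ intervals on each side of $O$, and cancel each column sum by equal entries in the last $J'$ rows. This changes the operator by $O(J'^{-1/2})$ in norm. As $J'\to\infty$, $q$ stays bounded and $\int_{\R\setminus O}g^2\to0$.
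\end{proof}

\subsection{Construction of the Model}

Let $B$ be a Brownian motion, and let $W'$ be an independent Gaussian white noise on $\R$, viewed as an isonormal process on $L^2$. Let $\mathscr F_t$ be the completion of $\sigma(W',B_s:s\le t)$. Choose a sequence $\pi_k=(\delta_k,J_k,\Theta_k)$ in which every pattern occurs infinitely often, and write $\theta_k,q_k$ for the associated objects.

Choose a prime $p$ such that $p^j\tau_0\notin\mathbb Z$ for all $j\ge0$. Let $1=n_0<n_1<\cdots$ be powers of $p$, whose growth is specified below. The model will have $\lambda=\eta^2A$, so that $h_n^*=(2/(\eta^2n))^{1/(\gamma+1)}$ at every $\tau$. Put
\[
M_k=\lfloor\delta_kn_kh^*_{n_k}\rfloor,\qquad h_k=\frac{M_k}{\delta_kn_k},\qquad l_k=J_k\delta_kh_k .
\]

\emph{Windows and blocks.} Tile $\R$ by intervals of length $l_k$ with endpoints in $n_k^{-1}\mathbb Z$, one of them centered within $1/n_k$ of $\tau_0$. The tiles contained in a closed cell of the $n_{k-1}$-grid of $[0,1]$ are the \emph{windows} of stage $k$. Each window consists of $J_k$ \emph{blocks}, and each block consists of $M_k$ cells of the $n_k$-grid.

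For a block $b$ of stage $k$, let $\epsilon_i$ be the standardized increments of $B$ over its $M_k$ cells, and let $\bar\epsilon$ be their mean. Set
\[
T_b=\sum_{I_i\subset b}(\epsilon_i-\bar\epsilon)^2,\qquad z_b=\Phi^{-1}(F_{M_k-1}(T_b)),
\]
where $\Phi$ and $F_d$ are the standard normal and $\chi^2_d$ distribution functions. The variable $T_b$ depends only on the Wiener integrals of mean-zero step functions on the cells of $b$. These function spaces are mutually orthogonal, since each block lies within one cell of every earlier grid. Hence all the $z_b$ are independent standard normal variables. By the central limit theorem,
\begin{equation}\label{eq:quant}
\Phi^{-1}\big(F_{M-1}(M+x\sqrt{2M})\big)\to x\quad\text{locally uniformly as }M\to\infty .
\end{equation}

\emph{The volatility.} For a window $\omega$, let $E_\omega$ be the space of mean-zero functions that are supported in $\omega$ and constant on its blocks. These spaces are also mutually orthogonal. If $b$ is the $i$th block of a stage-$k$ window $\omega$ with center $c$, put $\psi_b=S_{c,h_k}\theta_ke_i$. Since $\Theta_k$ has zero column sums, $\psi_b\in E_\omega$. Since it is strictly lower triangular, $\psi_b$ is supported to the right of $b$.

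The operator $Q=I-\sum_b\psi_b\otimes\psi_b$ preserves each $E_\omega$. It lies between $q_k^{-1}I$ and $I$ on the spaces of stage $k$, and equals $I$ on the complement of all the $E_\omega$. Define
\[
W(\phi)=\sum_bz_b\ip{\psi_b}\phi+W'(Q^{1/2}\phi),\qquad G_t=W(\varphi_t),\qquad V_t=v_0e^{\eta G_t},\qquad X_t=\int_0^t\sqrt{V_s}\,dB_s .
\]
Then $W$ is again a Gaussian white noise, so $G$ is a fBM; we take its continuous version. Since $\varphi_t$ vanishes after $t$, the variable $G_t$ involves only blocks that end strictly before $t$. Thus $V$ is adapted. Assumptions \ref{as:mom} and \ref{as:cov} concern only the law of $V$. They hold at every $\tau$, with $\lambda=\eta^2A$, by log-normality and Proposition \ref{prop:ex}(ii).

\emph{Growth of $n_k$.} Let $y_k=\sum_{b\text{ of stage}\le k}z_bQ^{-1/2}\psi_b$. This vector is determined by the first $k$ stages and lies in a fixed finite-dimensional space. It is an a.s.\ continuous function of the values of $B$ on the $n_k$-grid. On finite-dimensional spaces we regard $W'$ as a random linear form. With $h_0=1$, we can choose $n_k$ inductively so large that:
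\begin{enumerate}
\item[(C1)] $M_k>k$, \ $h_k\le h_{k-1}$, \ and \ $l_k\le2^{-k}\operatorname{dist}(\tau_0,n_{k-1}^{-1}\mathbb Z)$;
\item[(C2)] $n_{k-1}h_k\sum_{j<k}q_j\le2^{-k}$ \ and \ $q_kl_k^2\le2^{-k}h_{k-1}^2$;
\item[(C3)] with probability at least $1-1/k$, every change of at most $h_k^{1/4}$ in the values of $B$ on the $n_{k-1}$-grid changes $y_{k-1}$ by a vector $e$ with $\|e\|+|W'(e)|\le1/k$.
\end{enumerate}

\emph{Good times.} Call $\tau\in(0,1)$ \emph{good} if, for every pattern $\pi$, there is an infinite sequence of stages $k$ and of stage-$k$ windows $\omega_k$, with centers $c_k$, such that
\begin{equation}\label{eq:good}
\pi_k=\pi,\qquad(\tau-c_k)/h_k\to0 .
\end{equation}
By (C1), $\tau_0$ is good. Almost every $\tau$ is good as well. To see this, fix $\pi$ and a small $\varepsilon>0$, and consider the stages with pattern $\pi$. Let $\mathcal A_k$ be the set of points within $\varepsilon h_k$ of the center of a stage-$k$ window. The discarded tiles cover a part of $[0,1]$ of length at most $(n_{k-1}+1)l_k\to0$. Hence $|\mathcal A_k\cap I|\to2\varepsilon|I|/(J\delta)$ for every interval $I\subset(0,1)$. So $\limsup\mathcal A_k$ occupies at least a fixed proportion of every interval, and has full measure by Lebesgue's density theorem. Now intersect over all $\pi$ and a sequence $\varepsilon\downarrow0$.

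Along a sequence as in \eqref{eq:good}, we write $n=n_k$ and $S_k=S_{c_k,h_k}$, and we let $b_1,\dots,b_J$ be the blocks of $\omega_k$. Note that $h_k/h_n^*\to1$.

\subsection{Proofs of Theorems \ref{thm:sharp} and \ref{thm:minimax}}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\tau$ be good. Absorbing a constant factor of the bandwidth into $K$ changes neither $\rho_n$ nor $\rho_\gamma(K)$. We may therefore assume that $h/h_n^*\to1$. By Cauchy--Schwarz,
\[
\ip{(K,\ell_K)}v^2\le\big(\|K\|^2+\|\ell_K\|^2+2\ip{\theta K}{\ell_K}\big)\,\mathcal I_\pi(v).
\]
Given $\varepsilon>0$, \eqref{eq:dual} and Lemma \ref{lem:pattern} thus provide a pattern with
\[
\ip{\theta K}{\ell_K}\ge\rho_\gamma(K)\|K\|\|\ell_K\|-\varepsilon,\qquad\|K-K^0\|\le\varepsilon,\qquad K^0:=\sum_j\ip K{e_j}e_j .
\]
Work along \eqref{eq:good}. Then $S_k^{-1}S\to I$ strongly and $S_k\to0$ weakly. Put $\zeta_k=\sum_j\ip K{e_j}z_{b_j}$. By \eqref{eq:quant}, $Z_n(S_kK^0)-\zeta_k\to0$ in probability. The convergence also holds in $L^4(\mathbb P)$, since all moments are bounded. Lemma \ref{lem:dec}(i) now gives
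\[
\limsup_k\|N_n(K)-\sqrt2\,V_\tau\zeta_k\|_2\le C\varepsilon .
\]
Taylor's formula gives $Y_x^h=\eta V_\tau W(S\varphi_x)+o_{L^2}(1)$. By dominated convergence, $D_n(K)=\eta V_\tau W(S_k\ell_K)+o_{L^2}(1)$.

The vector $(G_\tau,\zeta_k,W(S_k\ell_K))$ is centered Gaussian. Its last two entries have covariance $\ip{\theta K}{\ell_K}$. Their covariances with $G_\tau$ are $\ip{\varphi_\tau}{S_k\theta K}$ and $\ip{\varphi_\tau}{S_k\ell_K}$, which tend to zero. Hence
\[
\E[V_\tau^2\zeta_kW(S_k\ell_K)]\to A\ip{\theta K}{\ell_K}.
\]
Since $\sqrt2\eta A=\sqrt{2A\lambda}$, we obtain $\limsup\rho_n\ge\rho_\gamma(K)-C\varepsilon$, with $C$ independent of the pattern. Using $-\Theta$ in place of $\Theta$ gives $\liminf\rho_n\le-\rho_\gamma(K)+C\varepsilon$. Let $\varepsilon\to0$ and apply Theorem \ref{thm:mse}(b).
\end{proof}

The lower bound for general estimators rests on the following result, proved in the Appendix.

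\begin{proposition}\label{prop:lower}
Let \eqref{eq:good} hold, and let $f\in C_c^\infty$ be nonzero and supported in $O$. For any estimators $\hat V_n$, along that sequence of stages,
\[
\liminf_k\ \mathsf s_n^{-1}\E[(\hat V_n-V_\tau)^2]\ge\frac{f(0)^2}{\mathcal I_\pi(-f,\D f)} .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
All the upper bounds follow from Theorems \ref{thm:mse} and \ref{thm:kernel} and Proposition \ref{prop:dual}.

At a good $\tau$, Proposition \ref{prop:lower} and Lemma \ref{lem:pattern} bound the upper limit in (c) from below by $f(0)^2/\|(f,\D f)\|_*^2$, for every nonzero $f\in C_c^\infty$. By \eqref{eq:Rstar}, this proves (c). For (b), take $\tau_0=\tau$ and $\eta^2=\lambda/A$, and choose $v_0$ so that $\E V_\tau^2=A$. The model then belongs to $\mathscr M$.

For (a), replace every $\Theta_k$ in this model by $0$. Conditions (C1)--(C3) still hold, and so does Proposition \ref{prop:lower}, whose proof uses only these conditions and \eqref{eq:good}. Now $W=W'$ is independent of $B$, so the model belongs to $\mathscr M_0$. Letting $O$ grow, we obtain the lower bound $f(0)^2/(\|f\|^2+\|\D f\|^2)$. This tends to $R_\gamma$ as $f\to K^{(\gamma)}$ in $\mathcal H^\alpha$.
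\end{proof}

\appendix
\section{Proofs}

\subsection*{Proof of Proposition \ref{prop:rigid}}

As a limit of second moments of increments, $C_\gamma$ is symmetric and $C_\gamma(0,\cdot)=0$. Put $d(r,s)=C_\gamma(r,r)+C_\gamma(s,s)-2C_\gamma(r,s)$. Fix $r,s$ and let
\[
F_h(t)=h^{-\gamma}\E[(V_{t+h(s-r)}-V_t)^2].
\]
Assumption \ref{as:cov} at $t$ gives both $F_h(t)\to L(t)d(0,s-r)$ and $F_h(t+hr)\to L(t)d(r,s)$. Pointwise convergence implies local convergence in measure, and translation is continuous for local convergence in measure. So the two limits agree a.e., and $d(r,s)=d(0,s-r)$.

Symmetry and homogeneity now give $d(r,s)=c|r-s|^\gamma$. Polarization yields \eqref{eq:fbm} multiplied by $c$, and $c>0$ because $C_\gamma\not\equiv0$. Finally, $\sqrt d$ satisfies the triangle inequality, so $2^{\gamma/2}\le2$. \qed

\subsection*{Proof of Lemma \ref{lem:frac}}

(i) We have $\D f(x)=\Gamma(2-\alpha)^{-1}\int_{-\infty}^x(x-u)^{1-\alpha}f''(u)\,du$. Thus $\D f$ is smooth and vanishes to the left of the support of $f$. Two integrations by parts show that it is $O(x^{-1-\alpha})$ as $x\to\infty$. Plancherel's identity gives $(\D f)'\in L^2$ and
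\[
\ip{\D f}{\varphi_x}=\frac1{2\pi}\int\hat f(\xi)(e^{i\xi x}-1)\,d\xi=f(x)-f(0).
\]
Integrating against $K$ gives \eqref{eq:repr}.

(ii) Each $\varphi_x-\varphi_y$ with $x,y<t$ is supported in $(-\infty,t)$. Conversely, let $\phi\in C_c^\infty(-\infty,t)$ and define $\nu$ by $\hat\nu=(-i\xi)^\alpha\hat\phi$. By the mirror image of the argument in (i), $\nu$ is supported in $(-\infty,t)$ and is $O(|x|^{-1-\alpha})$. Also $\int\nu=\hat\nu(0)=0$. Taking Fourier transforms shows that $\phi=\ell_\nu=\int(\varphi_x-\varphi_y)\nu(x)\,dx$ for any $y<t$.

(iii) If $f\in C_c^\infty((t,\infty)\setminus\{0\})$, then $\D f$ is supported in $(t,\infty)$. So \eqref{eq:repr} gives $\ip Kf=0$. \qed

\subsection*{Proof of Proposition \ref{prop:ex}}

We have $h^{-H}(G_{\tau+hx}-G_\tau)=\int_0^1S\varphi_x(u)\,g_u\cdot d\mathbf W_u+o_{L^2}(1)$. The $L^2$ mass of $S\varphi_x$ outside $[\tau_h,\tau+\sqrt h]$ tends to zero. By It\^o's isometry, we may restrict the integral to $u\ge\tau_h$ and replace $g_u$ by $g_{\tau_h}$. In case (ii) the error is Gaussian, so it tends to zero in every $L^p(\mathbb P)$, and we can apply Taylor's formula to $\Psi$. In both cases,
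\[
Y_x^h=\chi_{\tau_h}\cdot\int_{\tau_h}^1S\varphi_x(u)\,d\mathbf W_u+o_{L^2}(1),
\]
uniformly for $|x|\le1$ and for each fixed $x$. This gives Assumption \ref{as:cov} with $\lambda=\E|\chi_\tau|^2$. It also gives Assumption \ref{as:lin}, with $\mathscr G_h$ generated by $\mathscr F_{\tau_h}$ and the coordinates of $\mathbf W$ other than $B$. \qed

\subsection*{Proof of Proposition \ref{prop:lower}}

We construct a transformation that moves $V_\tau$ but leaves the observations unchanged, and we compute its likelihood ratio. Write $h=h_k$, $m=nh=M_k/\delta$ and $g=\D f$. Then $m\to\infty$ and $\eta^2h^\gamma\sim2/m$.

\subsubsection*{Step 1. The direction of the shift}

Let $P_j$ be the orthogonal projection onto the sum of the spaces $E_\omega$ of stage $j$. For $j<k$, its range consists of step functions on the $n_{k-1}$-grid, so $\|P_jS_kg\|^2\le n_{k-1}h(\int|g|)^2$. For $j>k$, Poincar\'e's inequality on each window gives $\|P_jS_kg\|^2\le l_j^2h^{-2}\|g'\|^2$. By (C1) and (C2),
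\[
\sum_{j\ne k}q_j\|P_jS_kg\|^2=O(2^{-k}).
\]
Hence $\tilde g=Q^{-1/2}S_kg$ and $d_k=Q^{-1/2}S_k(g+\theta f)$ are well defined in $L^2$.

We have $S_k\theta f\in E_{\omega_k}$, and $Q$ agrees with $S_k(I-\theta\theta^*)S_k^{-1}$ on $E_{\omega_k}$. The other windows of stage $k$ increase $\|d_k\|^2$ by at most $q\int_{\R\setminus O}g^2$. By \eqref{eq:schur}, after passing to a subsequence,
\begin{equation}\label{eq:info}
\|f\|^2+\|d_k\|^2\to\mathcal I,\qquad 0<\mathcal I\le\mathcal I_\pi(-f,g).
\end{equation}

\subsubsection*{Step 2. A transformation preserving the data}

Let $\epsilon=(\epsilon_1,\dots,\epsilon_n)$, and let $\beta$ be $B$ minus its linear interpolation on the $n$-grid. Then $W'$, $\beta$ and $\epsilon$ are independent. The $z_b$ of stages up to $k$ are functions of $\epsilon$, and those of later stages are functions of $\beta$.

Write $y=y_k(\epsilon)$ and $\tilde W=W'+\ip y\cdot$. Then
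\[
W(\phi)=\sum_{b\text{ of stage}>k}z_b\ip{\psi_b}\phi+\tilde W(Q^{1/2}\phi),
\]
so $\sigma$ is a function of $(\tilde W,\beta)$. By the Cameron--Martin formula, the law of $(\tilde W,\beta,\epsilon)$ has the positive density $\exp(\tilde W(y)-\|y\|^2/2)$ with respect to the product law of $(W',\beta,\epsilon)$. The observations are
\[
\Delta_iX=a_i\epsilon_i+r_i,\qquad a_i=\Delta^{-1/2}\int_{I_i}\sigma\,dt,\qquad r_i=\int_{I_i}\sigma\,d\beta .
\]
The last integral is the limit in probability of left Riemann sums. Thus $a_i$ and $r_i$ are functions of $(\tilde W,\beta)$.

Fix $u\in\R$. Replace $\tilde W$ by $\tilde W+u\ip{\tilde g}\cdot$ and keep $\beta$. We mark the transformed quantities by a superscript $u$. This shifts $W$ by $u\ip{S_kg}\cdot$. By Lemma \ref{lem:frac}(i), and since $f(-c_k/h)=0$,
\[
\sigma^u_t=\sigma_te^{\kappa(t)},\qquad\kappa(t)=\tfrac12u\eta h^Hf\big((t-c_k)/h\big).
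\]
The shift preserves null sets, so Riemann sums show that $r_i^u=\int_{I_i}\sigma^ud\beta$. Complete the transformation by setting
\[
\epsilon_i^u=\frac{a_i}{a_i^u}\epsilon_i+s_i,\qquad s_i=\frac{r_i-r_i^u}{a_i^u}.
\]
Every $\Delta_iX$ is then unchanged. Moreover, $\epsilon_i^u=\epsilon_i$ except on the $O(m)$ cells of $\omega_k$.

Under the product law, first change variables in $\epsilon$ for fixed $(\tilde W,\beta)$, and then apply the Cameron--Martin formula to $\tilde W$. Taking account of the density above, we obtain for every bounded measurable functional $F$
\begin{equation}\label{eq:cov}
\E F=\E[F^u\Lambda_u],\qquad
\Lambda_u=\exp\Big(-W'(d)-\frac{\|d\|^2}2\Big)\prod_i\frac{a_i}{a_i^u}\exp\Big(\frac{\epsilon_i^2-(\epsilon_i^u)^2}2\Big),
\end{equation}
where $d=u\tilde g+y_k(\epsilon)-y_k(\epsilon^u)$. For each $k$, this vector lies in a deterministic finite-dimensional space.

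\subsubsection*{Step 3. Expansion of the likelihood ratio}

We have $\kappa=O(m^{-1/2})$, and its oscillation on a cell is $O(m^{-3/2})$. If $\kappa_i$ denotes its average on $I_i$, then $\log(a_i^u/a_i)=\kappa_i+O(m^{-3/2})$.

Let $\chi=\sigma(e^\kappa-1)$. Since $\beta$ vanishes on the grid,
\[
r_i^u-r_i=\int_{I_i}(\chi_t-\chi_{t_{i-1}})\,dB_t-\frac{\epsilon_i}{\sqrt\Delta}\int_{I_i}(\chi_t-\chi_{t_{i-1}})\,dt .
\]
On $I_i$ we have $\|\chi_t-\chi_{t_{i-1}}\|_4\le Cm^{-1/2}(\Delta^H+m^{-1})$. Hence $\E[(r_i^u-r_i)^2]=o(\Delta/m)$ uniformly in $i$. Also $a_i^u\ge c\sqrt\Delta\min_t\sigma_t$ for a constant $c>0$. It follows that $\sum s_i^2=o_P(1)$.

On $I_i$, the process $\sigma$ involves only blocks that end strictly before $t_i$. Those of stages up to $k$ therefore end by $t_{i-1}$. Thus $a_i$, $a_i^u$ and $s_i$ are measurable with respect to $\sigma(W',\beta,\epsilon_1,\dots,\epsilon_{i-1})$, which is independent of $\epsilon_i$. By Lenglart's inequality, $\sum(a_i/a_i^u)s_i\epsilon_i=o_P(1)$ on each block of $\omega_k$. Consequently,
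\begin{equation}\label{eq:sq}
\sum_{I_i\subset b_j}\big((\epsilon_i^u)^2-\epsilon_i^2\big)=\sum_{I_i\subset b_j}\big(-2\kappa_i\epsilon_i^2+2\kappa_i^2\big)+o_P(1),\qquad
\sum_i|\epsilon_i^u-\epsilon_i|=O_P(\sqrt m).
\end{equation}
The logarithm of the product in \eqref{eq:cov} is therefore
\[
\sum_i\kappa_i(\epsilon_i^2-1)-\sum_i\kappa_i^2+o_P(1)=uZ_n(S_kf)-\tfrac12u^2\|f\|^2+o_P(1).
\]

It remains to identify $d$. By \eqref{eq:sq}, the term $M_k\bar\epsilon^2$ in $T_{b_j}$ is $O_P(1)$ both before and after the transformation, and
\[
(2M_k)^{-1/2}(T^u_{b_j}-T_{b_j})=-u\ip f{e_j}+o_P(1).
\]
By \eqref{eq:quant}, $z^u_{b_j}-z_{b_j}=-u\ip f{e_j}+o_P(1)$. The other blocks of stage $k$ are unchanged. The grid values of $B$ move by at most $\sqrt\Delta\sum|\epsilon_i^u-\epsilon_i|=O_P(\sqrt h)$, so (C3) controls the earlier stages. Altogether,
\[
d=ud_k+e,\qquad\|e\|+|W'(e)|=o_P(1).
\]
Combining this with \eqref{eq:info}, we find
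\begin{equation}\label{eq:lan}
\log\Lambda_u=-u\Xi_k-\tfrac12u^2\mathcal I+o_P(1),\qquad\Xi_k=W'(d_k)-Z_n(S_kf).
\end{equation}
The two terms of $\Xi_k$ are independent. By Lyapunov's theorem, $\Xi_k$ converges in law to $N(0,\mathcal I)$.

\subsubsection*{Step 4. The risk bound}

Let $\mathcal E_k=\mathsf s_n^{-1/2}(V_\tau-\hat V_n)$ and $\bar V=V_\tau/\sqrt A$, so that $\E\bar V^2=1$. We may assume that $\liminf\E\mathcal E_k^2$ is finite, and that all our subsequences were extracted from one realizing it. By tightness, we may also assume that $(\mathcal E_k,\bar V,\Xi_k)$ converges in law to some $(\mathcal E,\bar V,\Xi)$.

The transformation leaves $\hat V_n$ unchanged and multiplies $V_\tau$ by $e^{2\kappa(\tau)}$. Since $\mathsf s_n\sim\eta^2Ah^\gamma$, \eqref{eq:good} gives
\[
\mathcal E_k^u=\mathcal E_k+uf(0)\bar V+o_P(1),\qquad\bar V^u=\bar V+o_P(1).
\]
The variables $\Lambda_u$ are nonnegative with mean one. By \eqref{eq:lan} they converge in law to $\Lambda=\exp(-u\Xi-u^2\mathcal I/2)$, which also has mean one. They are therefore uniformly integrable, and \eqref{eq:cov} passes to the limit:
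\[
\E F(\mathcal E,\bar V)=\E\big[F(\mathcal E+uf(0)\bar V,\bar V)\Lambda\big].
\]
This holds for bounded continuous $F$, and hence for every $F$ such that $F(\mathcal E,\bar V)$ is integrable.

Taking functions of $\bar V$ alone gives $\E[e^{-u\Xi}\mid\bar V]=e^{u^2\mathcal I/2}$ for every $u$. So $\Xi$ is independent of $\bar V$. Taking $F(x,v)=xv$ then gives $uf(0)=\E[\mathcal E\bar V(1-\Lambda)]$. By Cauchy--Schwarz,
\[
u^2f(0)^2\le\E[\mathcal E^2]\,\big(e^{u^2\mathcal I}-1\big).
\]
Letting $u\to0$ yields $\E\mathcal E^2\ge f(0)^2/\mathcal I$. Fatou's lemma and \eqref{eq:info} complete the proof. \qed

\begin{thebibliography}{99}
\bibitem{BBLZ} J. Backhoff, M. Beiglb\"ock, Y. Lin and A. Zalashko. Causal transport in discrete time and applications. \emph{SIAM J. Optim.} 27, 2017.
\bibitem{BU} T. Blu and M. Unser. Self-similarity: Part II---Optimal estimation of fractal processes. \emph{IEEE Trans. Signal Process.} 55, 2007.
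\bibitem{BFZ} B. C. Boniece, J. E. Figueroa-L\'opez and T. Zhou. Debiased kernel estimation of spot volatility in the presence of infinite variation jumps. arXiv:2510.14285.
\bibitem{CR} D. G. Chapman and H. Robbins. Minimum variance estimation without regularity assumptions. \emph{Ann. Math. Statist.} 22, 1951.
\bibitem{CKM} P. Chigansky, M. Kleptsyna and D. Marushkevych. Exact spectral asymptotics of fractional processes. arXiv:1802.09045.
\bibitem{CH} C. Chong, M. Hoffmann, Y. Liu, M. Rosenbaum and G. Szymanski. Statistical inference for rough volatility: Central limit theorems. arXiv:2210.01216.
\bibitem{DG} H. Dym and I. Gohberg. Extensions of band matrices with band inverses. \emph{Linear Algebra Appl.} 36, 1981.
\bibitem{Fa} K. J. Falconer. Tangent fields and the local structure of random fields. \emph{J. Theoret. Probab.} 15, 2002.
\bibitem{FW} J. Fan and Y. Wang. Spot volatility estimation for high-frequency data. \emph{Stat. Interface} 1, 2008.
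\bibitem{FL} J. E. Figueroa-L\'opez and C. Li. Optimal kernel estimation of spot volatility of stochastic differential equations. \emph{Stochastic Process. Appl.} 130, 2020. Numbering refers to the December 2016 version of arXiv:1612.04507.
\bibitem{FWu} J. E. Figueroa-L\'opez and B. Wu. Kernel estimation of spot volatility with microstructure noise using pre-averaging. \emph{Econometric Theory} 40, 2024. arXiv:2004.01865.
\bibitem{FN} D. P. Foster and D. B. Nelson. Continuous record asymptotics for rolling sample variance estimators. \emph{Econometrica} 64, 1996.
\bibitem{GJSW} R. Grone, C. R. Johnson, E. M. S\'a and H. Wolkowicz. Positive definite completions of partial Hermitian matrices. \emph{Linear Algebra Appl.} 58, 1984.
\bibitem{GW} M. Gunasingam and T.-K. L. Wong. Adapted optimal transport between filtered Gaussian processes. arXiv:2604.22159.
\bibitem{Ha} J. H\'ajek. A characterization of limiting distributions of regular estimates. \emph{Z. Wahrsch. Verw. Gebiete} 14, 1970.
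\bibitem{Kr} D. Kristensen. Nonparametric filtering of the realized spot volatility: A kernel-based approach. \emph{Econometric Theory} 26, 2010.
\bibitem{MVN} B. B. Mandelbrot and J. W. Van Ness. Fractional Brownian motions, fractional noises and applications. \emph{SIAM Rev.} 10, 1968.
\bibitem{Si} M. Sion. On general minimax theorems. \emph{Pacific J. Math.} 8, 1958.
\end{thebibliography}

\end{document}
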